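\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
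\DeclareMathOperator{\fpt}{fpt}

\begin{document}

\title[Test ideals and $F$-regularity in bounded degree]{Test ideals and $F$-regularity in bounded degree and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the test ideal and the multiplier ideal of $\fa^t$ coincide for every polynomial ideal $\fa$ generated in degree at most $d$, once the characteristic exceeds a constant which depends only on $d$ and $t$. The constant depends neither on the number of variables nor on the number of generators. We obtain bounds of the same kind for Nadel vanishing, for the strong $F$-regularity of Kawamata log terminal pairs, and for the global $F$-regularity of log Fano pairs.
\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic, a singularity can be measured either by discrepancies or by the Frobenius morphism. Discrepancies lead to multiplier ideals and to Kawamata log terminal pairs, while Frobenius leads to test ideals and to strongly $F$-regular pairs. The two theories differ in general, and so it is useful to know how large the characteristic has to be before they agree.

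The basic results concern a fixed object in characteristic zero. Following work of Hara \cite{Hara} and Mehta--Srinivas \cite{MS}, Hara--Yoshida \cite{HY} and Takagi \cite{Takagi} showed that its multiplier ideal reduces to the test ideal modulo all large primes, and Schwede--Smith \cite{SS} deduced that log Fano pairs have globally $F$-regular reductions. Musta\c{t}\u{a}--Zhang \cite{MZ} gave quantitative estimates for a fixed ideal, and Bhatt--Hern\'andez--Miller--Musta\c{t}\u{a} \cite{BHMM} proved that, in a fixed dimension, the limits of $F$-pure thresholds as $p\to\infty$ are exactly the log canonical thresholds. The dimension alone does not give a bound on the bad primes: by Cascini--Tanaka--Witaszek \cite{CTW}, there are canonical threefold singularities which are not $F$-pure in arbitrarily large characteristic.

We consider the question of whether the degree alone gives such a bound. This is the analogue, for reduction modulo $p$, of Stillman's question on projective dimension, which was answered by Ananyan--Hochster \cite{AH} (see \cite{ESS} for a survey). We have not seen it recorded as a conjecture, and the comparison theorems known to us all fix the dimension. Our main result is an affirmative answer:

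\begin{theorem}\label{t_main}
Let $d$ be a positive integer and let $t>0$ be a rational number.

Then there is a constant $p_0$, depending only on $d$ and $t$, with the following property. If $k$ is an algebraically closed field of characteristic $p>p_0$, $N$ is any positive integer, and $\fa\subseteq k[x_1,\dots,x_N]$ is a non-zero ideal generated by polynomials of degree at most $d$, then
\[
\tau(\fa^t)=\cJ(\fa^t).
\]
\end{theorem}

Here the multiplier ideal is defined directly in characteristic $p$, by means of divisorial valuations (cf.\ Definition \ref{d_multiplier}). No log resolution and no lifting of $\fa$ is assumed. In contrast with Stillman's question, the number of generators is not bounded. Thus the case $d=2$ already includes an ideal of any given projective scheme, after a Veronese embedding. The constant must depend on both $d$ and $t$ (see Examples \ref{ex_fermat} and \ref{ex_cubic}). Our proof does not give an explicit value for it.

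\begin{corollary}\label{c_main}
Let $d$ be a positive integer, and let $k$ and $\fa\subsetneq k[x_1,\dots,x_N]$ be an algebraically closed field of characteristic $p$ and a non-zero ideal generated in degree at most $d$.
\begin{enumerate}
\item Let $\varepsilon,\lambda>0$. If $p$ is large in terms of $d$, $\varepsilon$ and $\lambda$, then
\[
\min\{\lct(\fa),\lambda\}-\varepsilon\le \fpt(\fa)\le\lct(\fa).
\]
\item Let $t>0$ be rational and assume that $\fa$ is generated by forms of degree $d$. If $p$ is large in terms of $d$ and $t$, then
\[
H^i\big(\bP^{N-1},\widetilde{\cJ(\fa^t)}(j)\big)=0\qquad\text{for all } i>0 \text{ and } j>td-N.
\]
\end{enumerate}
\end{corollary}

Note that (2) is Nadel's vanishing theorem, in a range where the dimension may be much larger than the characteristic.

\medskip

The same methods apply to singular varieties:

\begin{theorem}\label{t_pairs}
Let $d$ be a positive integer and let $I\subseteq(0,1)\cap\bQ$ be a set which satisfies the ascending chain condition.

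Then there are constants $p_0=p_0(d,I)$ and $n_0=n_0(d)$ with the following property. Let $X\subseteq\bP^N$ be a normal projective variety over an algebraically closed field of characteristic $p>p_0$, and let $B=\sum b_iD_i$, where the $D_i$ are distinct prime divisors and $b_i\in I$. Assume that $\deg X\le d$ and $\sum\deg D_i\le d$.
\begin{enumerate}
\item If $(X,B)$ is Kawamata log terminal at a closed point $x$, then it is strongly $F$-regular at $x$.
\item If $(X,B)$ is Kawamata log terminal and $\dim X\ge n_0$, then $(X,B)$ is log Fano and the homogeneous coordinate ring of $X$ is strongly $F$-regular.
\item If $(X,B)$ is log Fano, then it is globally $F$-regular.
\end{enumerate}
\end{theorem}

\medskip

We now describe the contents of the paper. Section \ref{s_preliminary} collects definitions and known results. Section \ref{s_fixed} treats a fixed number of variables, by spreading out from characteristic zero. In Section \ref{s_many}, we show that the small subalgebras of \cite{AH} can be chosen so that the relative Frobenius morphism splits. This proves Theorem \ref{t_main} for a bounded number of generators. In Section \ref{s_generators}, we remove this restriction by using jet schemes, and we deduce Corollary \ref{c_main}. Theorem \ref{t_pairs} is proved in Section \ref{s_pairs}.

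\section{Preliminary results}\label{s_preliminary}

Throughout, $k$ denotes an algebraically closed field of characteristic $p>0$, and $q=p^e$ denotes a power of $p$. Varieties are integral. We write $S=k[x_1,\dots,x_N]$ and $\fm=(x_1,\dots,x_N)$.

A \emph{divisorial valuation} on a normal variety $X$ is a valuation $v=b\ord_E$, where $b$ is a positive integer and $E$ is a prime divisor on a normal variety with a birational morphism to $X$. If $K_X+B$ is $\bQ$-Cartier, the log discrepancy of $v$ is $b$ times that of $E$ (see \cite{KM}). When $B=0$ we denote it by $A_X(v)$, or simply by $A(v)$ if $X$ is an affine space. Given $B\ge0$, we say that $(X,B)$ is \emph{Kawamata log terminal} (klt) at $x$ if $K_X+B$ is $\bQ$-Cartier at $x$ and every divisorial valuation whose centre contains $x$ has positive log discrepancy. A projective klt pair is \emph{log Fano} if $-(K_X+B)$ is ample.

\subsection{Multiplier ideals and test ideals}

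\begin{definition}[Truncated multiplier ideals]\label{d_multiplier}
Let $\fa\subseteq S$ be a non-zero ideal and let $t>0$. The \emph{multiplier ideal} $\cJ(\fa^t)$ is the set of $f\in S$ such that
\begin{equation}\label{e_mult}
v(f)>t\,v(\fa)-A(v)
\end{equation}
for every divisorial valuation $v$ on $\bA^N$. For a positive integer $m$, we denote by $\cJ_m(\fa^t)$ the ideal obtained by imposing \eqref{e_mult} only for those $v$ with $v(\fa)\le m$.
\end{definition}

Suppose that $\fa$ has a log resolution $\pi\colon Y\to\bA^N$, with $\fa\cO_Y=\cO_Y(-F)$. Then, in any characteristic, it suffices to check \eqref{e_mult} on the prime divisors of $Y$. Hence $\cJ(\fa^t)=\pi_*\cO_Y(K_{Y/\bA^N}-\lfloor tF\rfloor)$, and this ideal equals $\cJ_m(\fa^t)$ as soon as $m$ bounds the coefficients of $F$.

Every $h\in S$ can be written uniquely as $h=\sum_\alpha h_\alpha^qx^\alpha$ with $0\le\alpha_i<q$. For an ideal $\fb$, let $\fb^{[1/q]}$ be the ideal generated by all the $h_\alpha$, where $h$ runs over a set of generators of $\fb$. Equivalently, it is generated by the elements $\psi(h)^{1/q}$, where $h\in\fb$ and $\psi\colon S\to S^q$ is $S^q$-linear. By \cite{BMS}, the \emph{test ideal} is the increasing union
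\[
\tau(\fa^t)=\bigcup_{q}\big(\fa^{\lceil tq\rceil}\big)^{[1/q]}.
\]
The test ideal is always contained in the multiplier ideal \cite[\S3 and \S6]{HY}. Thus, for every $m$,
\[
\tau(\fa^t)\subseteq\cJ(\fa^t)\subseteq\cJ_{m+1}(\fa^t)\subseteq\cJ_m(\fa^t).
\]
We set $\lct(\fa)=\sup\{t\mid\cJ(\fa^t)=S\}$ and $\fpt(\fa)=\sup\{t\mid\tau(\fa^t)=S\}$.

The next result is due to Ein--Lazarsfeld--Musta\c{t}\u{a} \cite{ELM} in characteristic zero, and to Zhu in general.

\begin{theorem}[{\cite[Theorem A]{Zhu}}]\label{t_cylinder}
Let $v$ be a divisorial valuation on $\bA^N$. Then there is an irreducible closed cylinder $C_v$, of codimension $A(v)$ in the space of arcs of $\bA^N$, such that $v(f)$ is the order of $f$ along the generic arc of $C_v$, for every $f\in S$.
\end{theorem}

\subsection{$F$-regular pairs}
A pair $(X,B)$ is \emph{globally $F$-regular} if, for every effective divisor $D$, the map
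\[
\cO_X\to F^e_*\cO_X(\lceil(p^e-1)B\rceil+D)
\]
splits for some $e>0$. In this case it splits for all multiples of $e$. The pair is \emph{strongly $F$-regular} at $x$ if it is globally $F$-regular on an affine neighbourhood of $x$. Both properties are preserved if we decrease $B$. We will use the following facts.

\begin{theorem}\label{t_facts}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem 3.9]{SS}} Let $X=\Spec R$ be normal, and let $c\in R$ be a non-zero element which vanishes on the singular locus and on the support of $B$. Then $(X,B)$ is strongly $F$-regular if and only if, for some $q$, there is an $R$-linear map $R(\lceil(q-1)B\rceil)^{1/q}\to R$ sending $c^{1/q}$ to $1$.
\item \textup{\cite[Proposition 5.3 and Theorem 4.3]{SS}} A projective pair $(X,B)$ is globally $F$-regular if and only if the induced pair on the spectrum of the section ring of an ample line bundle is strongly $F$-regular. In this case $-(K_X+B)$ is big.
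\item \textup{\cite[Corollary 3.4]{Takagi}} If a klt pair in characteristic zero is spread out over a finitely generated $\bZ$-algebra, then its fibres over the closed points of a dense open set are strongly $F$-regular.
\item \textup{\cite[Theorem 4.2 and Corollary 4.7]{HH}} If an $F$-finite Gorenstein local ring has a strongly $F$-regular quotient by a regular sequence, then it is strongly $F$-regular.
\item \textup{\cite{Fedder,Glassbrenner}} Let $g_1,\dots,g_r\in S$ be a regular sequence of forms with strongly $F$-regular quotient, and let $c\notin(g_1,\dots,g_r)$ be a form. Then $c\,(g_1\cdots g_r)^{q-1}\notin\fm^{[q]}$ for all large $q$.
\end{enumerate}
\end{theorem}

\subsection{Forms of large strength}
A form has an \emph{$a$-collapse} if it lies in an ideal generated by $a$ forms of strictly smaller positive degree.

\begin{theorem}[{\cite[Theorem A and Corollary A]{AH}}]\label{t_AH}
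Given positive integers $\eta,r,d$, there is an integer $a(\eta,r,d)$, independent of $k$ and $N$, with the following property. Let $g_1,\dots,g_r\in S$ be linearly independent forms of positive degree at most $d$, such that no non-zero form in their span has an $a(\eta,r,d)$-collapse.

Then $g_1,\dots,g_r$ is a regular sequence, and $S/(g_1,\dots,g_r)$ is regular in codimension $\eta$.
\end{theorem}

\section{Uniform bounds in a fixed number of variables}\label{s_fixed}

In this section all the objects are parametrised by a scheme $T$ of finite type over $\bZ$. The arguments are of a standard kind. We give the details because we need arbitrary algebraically closed fields, and because we do not bound any Cartier index.

We want to prove statements at all geometric points of $T$ of large characteristic. By Noetherian induction, it is enough to fix an integral closed subscheme of $T$ which dominates $\Spec\bZ$, and to treat the geometric points of positive characteristic of some integral scheme $U$ of finite type which dominates this subscheme. By \emph{shrinking} $U$ we mean replacing it by another such scheme which dominates it. In particular, any construction on the geometric generic fibre extends over $U$ after shrinking.

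\begin{proposition}\label{p_fixedideal}
Let $r,n,d,s$ be positive integers and let $t>0$ be rational.

Then there are constants $m$ and $p_0$ such that the following holds, if $p>p_0$ and $\fb\subseteq k[y_1,\dots,y_r]$ is a non-zero ideal generated by polynomials $f_1,\dots,f_n$ of degree at most $d$.
\begin{enumerate}
\item There are a log resolution $\pi\colon Y\to\bA^r$, with $\fb\cO_Y=\cO_Y(-F)$, and non-zero $k$-linear combinations $h_1,\dots,h_s$ of the $f_j$, with $\operatorname{div}_Y(h_i)=F+H_i$, such that $E+\sum H_i$ is reduced and has simple normal crossings. Here $E$ is the union of the support of $F$ and the exceptional divisors.
\item $\cJ_m(\fb^t)=\tau(\fb^t)$.
\item If the $f_j$ are forms of degree $d$, then $H^i(\bP^{r-1},\widetilde{\cJ(\fb^t)}(j))=0$ for $i>0$ and $j>td-r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the space of coefficients of $(f_1,\dots,f_n)\neq0$. On the geometric generic fibre over $U$, (1) follows from the theorems of Hironaka and Bertini. After shrinking, it holds on every geometric fibre, with the same coefficients of $F$. Hence $\cJ_m(\fb^t)=\cJ(\fb^t)$ on all these fibres, for a single $m$. By generic flatness, we may also assume that the multiplier ideals of the fibres are the restrictions of one ideal whose quotient is flat over $U$. In the situation of (3), the vanishing holds on the generic fibre by Nadel's theorem \cite[Corollary 9.4.15]{Laz}. It holds on all fibres for $j\gg0$ by Serre vanishing, and for the finitely many remaining $j$ after shrinking.

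It remains to show that $\cJ(\fb^t)=\tau(\fb^t)$. Assume first that the $f_j$ are forms of degree $d$. Then both ideals are homogeneous, and the Hilbert function of $\cJ(\fb^t)$ is constant on $U$. By the theorem of Hara and Yoshida \cite[Theorem 6.8]{HY}, after shrinking, the two ideals agree at every closed point of $U$. Let $u\in U$ be any point of characteristic $p$ and let $u_0$ be a closed point in its closure $Z$. Choose $q$ such that $(\fb^{\lceil tq\rceil})^{[1/q]}$ is the test ideal at $u_0$. Each graded piece of $(\fb^{\lceil tq\rceil})^{[1/q]}$ is the image of a matrix whose entries are $q$-th roots of regular functions on $Z$. Thus, its dimension at $u$ is at least its dimension at $u_0$. Since it is contained in the corresponding piece of $\cJ(\fb^t)$, equality holds at $u$ as well.

In general, apply the previous case to the ideal generated by the forms $y_0^df_j(y/y_0)$. On $\{y_0\ne0\}\simeq\bG_m\times\bA^r$ this ideal is the pull-back of $\fb$. Test ideals commute with localisation and with adjoining a variable, and so do multiplier ideals when log resolutions exist. This gives (2).
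\end{proof}

For pairs we need two lemmas.

\begin{lemma}\label{l_spread}
Let $(V,B)$ be a family of pairs over $U$ with a section $x$. Assume that the geometric generic fibre is normal and klt at $x$. Then, after shrinking $U$, every geometric fibre of positive characteristic is strongly $F$-regular at $x$.
\end{lemma}

\begin{proof}
We use the relative Frobenius morphism, as in \cite{PSZ}. After shrinking $U$ and replacing $V$ by a neighbourhood of $x$, we may assume the following. The family $V$ is affine and flat, with normal geometric fibres. There is an integer $n$, invertible on $U$, such that $nB$ is integral and $n(K_{V/U}+B)\sim0$ on the relative smooth locus. There is a function $c$ which is non-zero on each fibre and vanishes on its singular locus and on $B$. Finally, by Theorem \ref{t_facts}(3), the conclusion holds over the closed points of $U$.

Let $u\in U$ have characteristic $p$, and let $Z$ be its closure. For $q\equiv1\pmod n$, let $F\colon V_Z\to V_Z^{(q)}$ be the relative Frobenius morphism. By duality, the trivialisation of $(1-q)(K_{V/U}+B)$ defines a map $\phi_q\colon F_*\cO_{V_Z}\to\cO_{V_Z^{(q)}}$ over the smooth locus. It extends to all of $V_Z^{(q)}$, since this scheme is flat over $Z$ with normal fibres. On each geometric fibre, $\phi_q$ generates $\Hom(F^e_*\cO((q-1)B),\cO)$. By Theorem \ref{t_facts}(1), a fibre is strongly $F$-regular at $x$ if and only if, for some such $q$, the ideal $\phi_q(F_*(c\,\cO))$ does not vanish at $x$. For fixed $q$ this is an open condition on $Z$. It holds at a closed point of $Z$ for some $q$, and therefore it holds at $u$.
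\end{proof}

The second lemma is well known (cf.\ \cite{BdFFU}).

\begin{lemma}\label{l_numerical}
Let $V$ be a normal quasi-projective variety over an algebraically closed field of characteristic zero, and let $B\ge0$ be a $\bQ$-divisor with $\lfloor B\rfloor=0$. Let $\pi\colon Y\to V$ be a projective log resolution with exceptional divisors $E_j$. Assume that $K_Y+\pi^{-1}_*B+\sum a_jE_j\equiv_V0$ for some rational numbers $a_j<1$.

Then $K_V+B$ is $\bQ$-Cartier and $(V,B)$ is klt.
\end{lemma}

\begin{proof}
Choose a rational number $a\in(0,1)$ larger than all the $a_j$, and let $\Gamma=\pi^{-1}_*B+a\sum E_j$. By \cite{BCHM}, the klt pair $(Y,\Gamma)$ has a minimal model $(Y',\Gamma')$ over $V$. Since $K_Y+\Gamma\equiv_V\sum(a-a_j)E_j$, the negativity lemma shows that $Y'\to V$ is small and $K_{Y'}+\Gamma'\equiv_V0$. By the base point free theorem, $K_{Y'}+\Gamma'$ is the pull-back of a $\bQ$-Cartier divisor on $V$, which must be $K_V+B$.
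\end{proof}

\begin{proposition}\label{p_fixedpair}
Let $r,\delta,\ell$ be non-negative integers and let $I\subseteq(0,1)\cap\bQ$ satisfy the ascending chain condition.

Then there is a constant $p_0$ with the following property. Let $p>p_0$, let $X\subseteq\bP^r$ be a closed subvariety, and let $B=\sum b_iD_i$, where $b_i\in I$ and the $D_i$ are at most $\ell$ distinct subvarieties of codimension one in $X$. Assume that $X$ and each $D_i$ have degree at most $\delta$.
\begin{enumerate}
\item If $X$ is normal at a closed point $x$ and $(X,B)$ is klt at $x$, then $(X,B)$ is strongly $F$-regular at $x$.
\item If $X$ is normal and $(X,B)$ is log Fano, then it is globally $F$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that there are exactly $\ell$ divisors. Subvarieties of $\bP^r$ of bounded degree have finitely many Hilbert polynomials, independently of the field \cite[Corollaire 6.11]{Kleiman}. Hence the data $(X,D_1,\dots,D_\ell,x)$ are parametrised by a scheme of finite type over $\bZ$. For $b\in I^\ell$ we write $B(b)=\sum b_iD_i$.

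We first prove (1). Integrality and normality are constructible conditions. We may therefore assume that, on the geometric generic fibre over $U$, $X$ and the $D_i$ are as in the statement and $x$ has a normal affine neighbourhood $V$. Let $\pi\colon Y\to V$ be a projective log resolution of $(V,\sum D_i)$. After making $V$ smaller, each exceptional divisor $E_j$ meets $\pi^{-1}(x)$. We shrink $U$ so that $\pi$ extends to a simultaneous log resolution, whose exceptional prime divisors on each geometric fibre are the restrictions of the $E_j$.

Let $\Sigma\subseteq I^\ell$ be the set of $b$ such that $(V_u,B(b)_u)$ is klt at $x_u$ for at least one geometric point $u$ of $U$. We claim that, for $b\in\Sigma$, the geometric generic fibre of $(V,B(b))$ is klt at $x$. Indeed, there are rational numbers $a_j<1$ such that the restriction of
\[
L=K_{Y/U}+\pi^{-1}_*B(b)+\sum a_jE_j
\]
to $Y_u$ is the pull-back of $K_{V_u}+B(b)_u$ over a neighbourhood of $x_u$. In particular, $L$ is numerically trivial on $\pi^{-1}(x_u)$. Curves specialise in proper families. Thus, on the geometric generic fibre, $L$ is numerically trivial on the fibre of $\pi$ over $x$, and hence on the fibre over any generisation of $x$. The set of points over which $L$ is numerically trivial is constructible, and so it contains a neighbourhood of $x$. The claim now follows from Lemma \ref{l_numerical}.

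Every sequence in $I^\ell$ has a subsequence which is non-increasing in each coordinate. Therefore there are finitely many $b^1,\dots,b^\nu\in\Sigma$ such that each $b\in\Sigma$ satisfies $B(b)\le B(b^j)$ for some $j$. By the claim and Lemma \ref{l_spread}, after shrinking $U$ once more, all the pairs $(V_u,B(b^j)_u)$ of positive characteristic are strongly $F$-regular at $x_u$. The same then holds for every $b\in\Sigma$, and (1) follows.

For (2) we argue in the same way, with $V=X$ and with $\Sigma$ the set of $b$ for which some fibre $(X_u,B(b)_u)$ is log Fano. Let $H$ be the hyperplane class. For such $b$ and $u$, the divisor $L_u$ is numerically trivial over $X_u$, and $-L_u-\varepsilon\pi^*H$ is nef for some $\varepsilon>0$. Both properties pass to the geometric generic fibre, which is thus log Fano by Lemma \ref{l_numerical}. The cone over it with respect to a sufficiently divisible multiple of $-(K_X+B(b))$ is normal, standard graded and klt \cite[\S5]{SS}. We spread out this cone, with normal fibres, and apply Lemma \ref{l_spread} at its vertex. By Theorem \ref{t_facts}(2), after shrinking, the fibres of $(X,B(b))$ of positive characteristic are globally $F$-regular. As before, it suffices to do this for finitely many $b$.
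\end{proof}

\section{From few variables to many}\label{s_many}

Our goal in this section is to compare singularities on $\bA^N$ with singularities on an affine space of bounded dimension. We begin by describing the maps that we use.

\begin{definition}[Admissible sequences]
A sequence $g=(g_1,\dots,g_r)$ of forms of positive degree in $S$ is \emph{admissible} if it is a regular sequence and $S/(g_1,\dots,g_r)$ is strongly $F$-regular. We then write $S_0=k[g_1,\dots,g_r]$, which is a polynomial ring, and we denote by $g\colon\bA^N\to\bA^r=\Spec S_0$ the induced morphism.
\end{definition}

The next result is a variant of \cite[Theorem B]{AH}, and the first half of the proof is the argument given there. For rational singularities of forms of large strength in characteristic zero, compare \cite{KZ}.

\begin{proposition}\label{p_small}
Given positive integers $n$ and $d$, there are constants $r_0(n,d)$ and $p_0$ such that, if $p>p_0$, then any $n$ polynomials of degree at most $d$ in $S$ belong to $k[g_1,\dots,g_r]$, for some admissible sequence of $r\le r_0(n,d)$ forms of degree at most $d$. As polynomials in $g_1,\dots,g_r$, they have degree at most $d$.
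\end{proposition}

\begin{proof}
Let $W$ be the span of $x_1$ and of the homogeneous components of positive degree of the given polynomials. Let $r=\dim W$ and $a=a(rd,r,d)$. Suppose that a non-zero form $f\in W$ has an $a$-collapse, so that $f=\sum_{j=1}^au_jw_j$ for forms $u_j,w_j$ of smaller positive degree. We replace $W$ by the span of the $u_j$, the $w_j$ and a graded complement of $f$ in $W$, and we repeat with the new value of $r$. The algebra generated by $W$ can only grow. The sequence $(\dim W_d,\dots,\dim W_1)$ decreases lexicographically at each step, and there are only finitely many possibilities for the new sequence in terms of the old one. By K\"onig's lemma, the process ends with $r$ bounded in terms of $n$ and $d$.

Let $g_1,\dots,g_r$ be a homogeneous basis of the final space. By Theorem \ref{t_AH}, $Q=S/(g_1,\dots,g_r)$ is a complete intersection which is regular in codimension $rd$. If $\dim Q\le rd$, then $Q$ is regular. Otherwise, let $Q'$ be the quotient of $Q$ by $\dim Q-rd-1$ general linear forms. By Bertini's theorem, $\Proj Q'$ is a smooth complete intersection of dimension $rd$ in $\bP^{r+rd}$. The blow-up of the vertex is a log resolution of $\Spec Q'$, and its exceptional divisor has log discrepancy
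\[
r+rd+1-\sum\deg g_i>0.
\]
Thus $\Spec Q'$ is klt, and it has bounded degree in an affine space of bounded dimension. By Proposition \ref{p_fixedpair}(1), $Q'$ is strongly $F$-regular if $p$ is large in terms of $n$ and $d$. By Theorem \ref{t_facts}(4), $Q$ is strongly $F$-regular at the vertex, and hence everywhere, since it is graded.

The last assertion holds because the $g_i$ are algebraically independent forms of positive degree.
\end{proof}

Discrepancies behave well under an admissible sequence:

\begin{lemma}\label{l_descent}
Let $g$ be admissible.
\begin{enumerate}
\item $S$ is free over $S_0$, and the geometric fibres of $g$ are normal varieties.
\item Let $X_0\subseteq\bA^r$ be a subvariety. Then the scheme $X=g^{-1}(X_0)$ is a variety, and it is normal at a point $x$ if and only if $X_0$ is normal at $g(x)$. In this case, let $B_0\ge0$ be a $\bQ$-divisor on $X_0$ and let $B$ be its pull-back. If $(X,B)$ is klt at $x$, then $(X_0,B_0)$ is klt at $g(x)$.
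\item If $\fb_0\subseteq S_0$ is a non-zero ideal and $\fb=\fb_0S$, then $\cJ_m(\fb^t)\subseteq\cJ_m(\fb_0^t)S$ for all $m$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Freeness holds for any regular sequence of forms. Let $K\supseteq k$ be an algebraically closed field and let $c_1,\dots,c_r\in K$. In the graded ring
\[
K[x_1,\dots,x_N,z]/(g_i-c_iz^{\deg g_i}\mid 1\le i\le r)
\]
the element $z$ is a non-zero divisor with normal quotient. Hence this ring is a normal domain. Inverting $z$, we see that the fibre of $g$ over $(c_1,\dots,c_r)$ is a normal variety. This proves (1), and the assertions on integrality and normality in (2) follow by flatness.

We may now assume that $X_0$ is normal. The relative canonical sheaf of $g$ is trivial, and $g$ is smooth outside a subset of codimension at least two in each fibre. Thus, for $n$ sufficiently divisible, $\cO_X(n(K_X+B))$ is the pull-back of $\cO_{X_0}(n(K_{X_0}+B_0))$. By faithful flatness, the latter is invertible at $g(x)$ if the former is invertible at $x$.

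Let $E_0$ be a prime divisor on a normal birational model $Y_0\to X_0$. By (1), $Y=Y_0\times_{\bA^r}\bA^N$ is a normal birational model of $X$, the preimage $E$ of $E_0$ is a reduced prime divisor, and $Y\to Y_0$ is smooth at its generic point. Since relative differentials commute with base change, $E$ and $E_0$ have the same log discrepancy. Moreover, the centre of $E$ is the preimage of the centre of $E_0$. This proves (2).

For (3), take $X_0=\bA^r$, and let $v_0=b\ord_{E_0}$ and $v=b\ord_E$. Then $A(v)=A(v_0)$ and $v(\fb)=v_0(\fb_0)$. Let $\{e_j\}$ be a basis of $S$ over $S_0$. The reduction of $S\otimes_{S_0}\cO_{Y_0,E_0}$ modulo a uniformiser is a domain, and so
\[
v\Big(\sum a_je_j\Big)=\min_jv_0(a_j)\qquad\text{for }a_j\in S_0.
\]
Hence, if $\sum a_je_j\in\cJ_m(\fb^t)$, then every $a_j$ belongs to $\cJ_m(\fb_0^t)$.
\end{proof}

To go in the opposite direction, we split the relative Frobenius morphism.

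\begin{lemma}\label{l_relative}
Let $g$ be admissible and let $c\notin(g_1,\dots,g_r)$ be a form. Then, for all large $q$, there is an $(S^q\otimes_{S_0^q}S_0)$-linear map
\[
\theta\colon S\to S^q\otimes_{S_0^q}S_0\qquad\text{such that}\qquad\theta(c)=1.
\]
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be new variables, with $\deg z_i=\deg g_i$. Then
\[
S=S[z]/(g_i-z_i)\qquad\text{and}\qquad S^q\otimes_{S_0^q}S_0=S^q[z]/(g_i^q-z_i^q).
\]
The monomials $x^\alpha$ with $0\le\alpha_j<q$ form a basis of $S[z]$ over $S^q[z]$. Let $\Phi\colon S[z]\to S^q[z]$ be the coefficient of $(x_1\cdots x_N)^{q-1}$, and let $u=\prod(g_i-z_i)^{q-1}$. By Theorem \ref{t_facts}(5), there is a monomial $\mu\in S$ such that $(x_1\cdots x_N)^{q-1}$ occurs in $\mu c\,(g_1\cdots g_r)^{q-1}$ with a coefficient $\gamma\ne0$.

Since $u\,(g_i-z_i)$ is a multiple of $g_i^q-z_i^q$, the map $h\mapsto\gamma^{-1}\Phi(\mu uh)$ induces a map $\theta$ between the two quotients above, with the required linearity. The polynomial $\mu uc$ is homogeneous of degree $N(q-1)$. Thus $\Phi(\mu uc)$ is a constant, and setting $z=0$ shows that it equals $\gamma$.
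\end{proof}

Part (2) of the following result is a version for pairs of a special case of Aberbach's theorem on flat extensions \cite{Aberbach}.

\begin{proposition}\label{p_ascent}
Let $g$ be admissible.
\begin{enumerate}
\item If $\fb_0\subseteq S_0$ is a non-zero ideal and $\fb=\fb_0S$, then $\tau(\fb_0^t)S\subseteq\tau(\fb^t)$.
\item With the notation of Lemma \ref{l_descent}(2), if $X_0$ is normal and $(X_0,B_0)$ is strongly $F$-regular at $g(x)$, then $(X,B)$ is strongly $F$-regular at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ be large and let $\theta$ be as in Lemma \ref{l_relative}, with $c=1$. The monomials $g^\alpha$ with $0\le\alpha_i<q$ form a basis of $S^q\otimes_{S_0^q}S_0$ over $S^q$. Composing $\theta$ with the coordinate functions, we obtain $S^q$-linear maps $\psi_\alpha\colon S\to S^q$. If $h=\sum h_\alpha^qg^\alpha$ with $h_\alpha\in S_0$, then $\psi_\alpha(h)=h_\alpha^q$. Hence $(\fb_0^{\lceil tq\rceil})^{[1/q]}\subseteq(\fb^{\lceil tq\rceil})^{[1/q]}$, and (1) follows.

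For (2), we may assume that $X_0=\Spec R_0$ is normal and that $(X_0,B_0)$ is strongly $F$-regular. Then $X=\Spec R$, where $R=S\otimes_{S_0}R_0$. Choose a non-zero $c_0\in R_0$ which vanishes on the singular locus and on $B_0$. Since $S/(g_1,\dots,g_r)$ is reduced, some maximal minor $c$ of the Jacobian matrix of $g$ does not belong to $(g_1,\dots,g_r)$. Then $cc_0$ is non-zero in $R$, and it vanishes on the singular locus of $X$ and on $B$.

Let $e$ be large and divisible, and let $M=R_0(\lceil(q-1)B_0\rceil)$. There is an $R_0$-linear map $\phi\colon M^{1/q}\to R_0$ with $\phi(c_0^{1/q})=1$. Taking $q$-th roots in Lemma \ref{l_relative}, we also get a map $S^{1/q}\to S\otimes_{S_0}S_0^{1/q}$ which is linear over the target and sends $c^{1/q}$ to $1$. We tensor it with $M^{1/q}$ over $S_0^{1/q}$ and compose with $\phi$, to obtain an $R$-linear map
\[
(S\otimes_{S_0}M)^{1/q}\longrightarrow S\otimes_{S_0}M^{1/q}\longrightarrow S\otimes_{S_0}R_0=R
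\]
which sends $(cc_0)^{1/q}$ to $1$. Since $g$ is flat with reduced fibres, $S\otimes_{S_0}M=R(\lceil(q-1)B\rceil)$. We conclude by Theorem \ref{t_facts}(1).
\end{proof}

\begin{corollary}\label{c_few}
Let $n,d$ be positive integers and let $t>0$ be rational. Then there are constants $m(n,d,t)$ and $p_0$, independent of $N$, such that if $p>p_0$ and $\fc\subseteq S$ is a non-zero ideal generated by $n$ polynomials of degree at most $d$, then
\[
\cJ_{m(n,d,t)}(\fc^t)=\tau(\fc^t).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{p_small}, $\fc=\fc_0S$, where $\fc_0\subseteq S_0$ is generated by $n$ polynomials of degree at most $d$ in an admissible sequence of length at most $r_0(n,d)$. Let $m$ be the largest of the constants given by Proposition \ref{p_fixedideal} for these lengths. By Lemma \ref{l_descent}(3) and Proposition \ref{p_ascent}(1),
\[
\cJ_m(\fc^t)\subseteq\cJ_m(\fc_0^t)S=\tau(\fc_0^t)S\subseteq\tau(\fc^t).\qedhere
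\]
\end{proof}

\section{Ideals with many generators}\label{s_generators}

We now turn to Theorem \ref{t_main}. We first show that a truncated multiplier ideal can only detect a bounded number of generators.

\begin{lemma}\label{l_jets}
Let $m$ be a positive integer, let $t>0$, and set $h=\lfloor tm\rfloor+1$. Let $\fa\subseteq S$ be the ideal generated by a non-zero finite dimensional vector space $W\subseteq S$.

Then there is a non-zero ideal $\fb$, generated by at most $hm^2$ elements of $W$, such that $\cJ(\fa^t)\subseteq\cJ_m(\fb^t)$.
\end{lemma}

\begin{proof}
For $1\le j\le m$, identify $\bA^{Nj}$ with the space of morphisms $\gamma\colon\Spec k[\epsilon]/(\epsilon^j)\to\bA^N$. For $f\in S$, write $f(\gamma)=\sum_{i<j}\partial_i(f)\epsilon^i$. Each $\partial_i(f)$ is a function on $\bA^{Nj}$ which depends linearly on $f$. Let $W_j$ be the span of the $\partial_i(f)$, for $i<j$ and $f\in W$, and let $Z_j\subseteq\bA^{Nj}$ be its zero set. Thus $Z_j$ is the set of jets on which $\fa$ vanishes.

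Choose $h$ general elements of $W_j$, and let $Z'_j\supseteq Z_j$ be their zero set. Since $W_j$ has no base points outside $Z_j$, the set $Z'_j\setminus Z_j$ is empty or has codimension $h$. Each of the chosen elements has the form $\sum_{i<j}\partial_i(f_i)$ with $f_i\in W$. Let $\fb$ be generated by all the $f_i$ which occur, for $j=1,\dots,m$. There are at most $hm^2$ of them, they are not all zero, and every jet in $\bA^{Nj}$ on which $\fb$ vanishes belongs to $Z'_j$.

Let $f\in\cJ(\fa^t)$ and let $v$ be a divisorial valuation with $j:=v(\fb)\le m$. We must show that $v(f)>tj-A(v)$. This is clear if $A(v)>tj$. Otherwise $j\ge1$ and $A(v)<h$. Let $Z\subseteq\bA^{Nj}$ be the closure of the image of the cylinder $C_v$ of Theorem \ref{t_cylinder}. Then $Z$ is irreducible, it is contained in $Z'_j$, and its codimension is at most $A(v)<h$. Therefore $Z\subseteq Z_j$, which means that $v(\fa)\ge j$. It follows that $v(f)>t\,v(\fa)-A(v)\ge tj-A(v)$.
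\end{proof}

We cannot combine Lemma \ref{l_jets} directly with Corollary \ref{c_few}: in the former the number of generators depends on $m$, while in the latter $m$ depends on the number of generators. The next result removes this circularity.

\begin{proposition}\label{p_level}
Let $d$ be a positive integer and let $t>0$ be rational. Set $s=\lfloor t\rfloor+1$, and let $m=m(s,d,t)$ be as in Corollary \ref{c_few}.

Then, for all positive integers $r$ and $n$, there is a constant $p_0$ such that if $p>p_0$ and $\fb\subseteq k[y_1,\dots,y_r]$ is a non-zero ideal generated by $n$ polynomials of degree at most $d$, then $\cJ_m(\fb^t)=\tau(\fb^t)$.
\end{proposition}

\begin{proof}
Let $Y$, $F$, $E$, $h_i$ and $H_i$ be as in Proposition \ref{p_fixedideal}(1), and let $\fc=(h_1,\dots,h_s)\subseteq\fb$. By Corollary \ref{c_few}, we have $\cJ_m(\fc^t)=\tau(\fc^t)\subseteq\tau(\fb^t)$. Thus, it is enough to show that $\cJ_m(\fb^t)\subseteq\cJ_m(\fc^t)$.

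Let $f\in\cJ_m(\fb^t)$ and let $v$ be a divisorial valuation with $v(\fc)\le m$. Set $\delta=\min_iv(H_i)$, so that $v(\fc)=v(\fb)+\delta$. Let $E_1,\dots,E_l$ be the components of $E$ which contain the centre of $v$ on $Y$, and let $w_j=v(E_j)$. Since $(Y,E+\sum H_i)$ is log canonical,
\begin{equation}\label{e_lc}
A_Y(v)\ge\sum_{j=1}^lw_j+s\delta .
\end{equation}
If $l=0$, then $v(\fc)=\delta$ and $A(v)=A_Y(v)>t\delta$, because $s>t$ and $A(v)>0$. Hence $v(f)\ge0>t\,v(\fc)-A(v)$.

Assume that $l>0$. We retract $v$ onto the cone of monomial valuations, as in \cite[\S4]{JM}. Let $v'$ be the monomial valuation with weights $w_1,\dots,w_l$ at the generic point of the component of $E_1\cap\dots\cap E_l$ which contains the centre of $v$. The weights are positive integers, so $v'$ is divisorial and $A_Y(v')=\sum w_j$. In the local ring at the centre of $v$, the ideal generated by the monomials of weight at least $\nu>0$ in local equations of the $E_j$ is primary to this component. It therefore equals $\{v'\ge\nu\}$, and so $v(f)\ge v'(f)$.

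Both $F$ and $K_{Y/\bA^r}$ are supported on $E$. Thus $v'(\fb)=v(\fb)\le m$, and \eqref{e_lc} gives $A(v)\ge A(v')+s\delta$. It follows that
\[
v(f)\ge v'(f)>t\,v(\fb)-A(v')\ge t\,v(\fb)+s\delta-A(v)\ge t\,v(\fc)-A(v),
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $m$ be as in Proposition \ref{p_level}, and let $n=(\lfloor tm\rfloor+1)m^2$. Both depend only on $d$ and $t$. We choose $p_0$ so that Proposition \ref{p_small} holds for $n$ and $d$, and Proposition \ref{p_level} holds for $n$ and all $r\le r_0(n,d)$.

Let $W$ be a space of polynomials of degree at most $d$ which generates $\fa$, and let $\fb\subseteq\fa$ be given by Lemma \ref{l_jets}. By Proposition \ref{p_small}, there is an admissible sequence $g$ of length $r\le r_0(n,d)$ such that $\fb=\fb_0S$, where $\fb_0\subseteq S_0$ is generated by $n$ polynomials of degree at most $d$ in the $g_i$. Lemma \ref{l_descent}(3), Proposition \ref{p_level} and Proposition \ref{p_ascent}(1) now give
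\[
\cJ(\fa^t)\subseteq\cJ_m(\fb^t)\subseteq\cJ_m(\fb_0^t)S=\tau(\fb_0^t)S\subseteq\tau(\fb^t)\subseteq\tau(\fa^t)\subseteq\cJ(\fa^t).
\]
Hence all these ideals are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_main}]
For (1), fix an integer $n>1/\varepsilon$ and apply Theorem \ref{t_main} to the finitely many $t\in\frac1n\bZ\cap(0,\lambda]$. If such a $t$ is smaller than $\lct(\fa)$, then $\tau(\fa^t)=\cJ(\fa^t)=S$, and so $\fpt(\fa)\ge t$. This gives the first inequality, and the second one always holds.

For (2), we run the proof of Theorem \ref{t_main} with $W$ a space of forms of degree $d$. We obtain $\cJ(\fa^t)=J_0S$, where $J_0=\cJ_m(\fb_0^t)=\tau(\fb_0^t)$ is a homogeneous ideal of the graded ring $S_0$. By local duality, for any homogeneous ideal $J\subseteq S$ and any $i>0$, the space $H^i(\bP^{N-1},\widetilde J(j))$ is dual to $\Ext^{N-1-i}_S(J,S)_{-j-N}$. Moreover,
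\[
\Ext^l_S(J_0S,S)=\Ext^l_{S_0}(J_0,S_0)\otimes_{S_0}S.
\]
Thus, it is enough to show that every $\Ext^l_{S_0}(J_0,S_0)$ vanishes in degrees less than $-td$.

To this end, we embed $S_0$ in a standard graded polynomial ring of bounded dimension. Let $e_i=\deg g_i$, and let $S'$ be the polynomial ring in variables $u_{ij},w_{ij}$, for $1\le i\le r$ and $1\le j\le e_i$, and in two further variables. The forms
\[
g'_i=u_{i1}\cdots u_{ie_i}-w_{i1}\cdots w_{ie_i}
\]
define a normal toric complete intersection, and so they form an admissible sequence. We map $g_i$ to $g'_i$ and set $\fb'=\fb_0S'$. By Lemma \ref{l_descent}(3) and Proposition \ref{p_ascent}(1), $\cJ(\fb'^{\,t})=J_0S'$. The ideal $\fb'$ is generated by $n$ forms of degree $d$, and $r+2\le\dim S'\le2rd+2$. By Proposition \ref{p_fixedideal}(3) and local duality, if $p$ is large in terms of $d$ and $t$, then $\Ext^l_{S'}(J_0S',S')$ vanishes in degrees less than $-td$ for all $l\le r$. It contains $\Ext^l_{S_0}(J_0,S_0)$ as a graded summand, and the latter is zero for $l>r$. This completes the proof.
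\end{proof}

\begin{example}[Dependence on the degree]\label{ex_fermat}
Let $f=x_1^{p+1}+\dots+x_N^{p+1}$, with $N>p+1$. The blow-up of the origin is a log resolution, and it shows that $\cJ(f^t)=S$ for all $t<1$. On the other hand, $f\in\fm^{[p]}$, and so $\tau(f^t)\subseteq\fm$ for all $t\ge1/p$. Hence, for fixed $t<1$ and large $d$, the constant in Theorem \ref{t_main} is at least the largest prime smaller than $d$.
\end{example}

\begin{example}[Dependence on the coefficients]\label{ex_cubic}
Let $f=x_1^3+x_2^3+x_3^3$ and let $p\equiv2\pmod3$. The monomial $(x_1x_2x_3)^{p-1}$ does not occur in $f^{p-1}$, and so $f^{p-1}\in\fm^{[p]}$. For $t=1-1/p$ we get $\tau(f^t)\ne S=\cJ(f^t)$. Thus, the constant in Theorem \ref{t_main} depends on $t$, and Theorem \ref{t_pairs} fails for the set $I=\{1-1/n\mid n\ge2\}$.
\end{example}

\section{On pairs of bounded degree}\label{s_pairs}

We conclude by applying the results of Section \ref{s_many} to the affine cone over a projective variety.

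\begin{proof}[Proof of Theorem \ref{t_pairs}]
We may assume that $\dim X\ge1$ and that $X$ spans $\bP^N$. Then $X$ has codimension at most $d-1$, and each $D_i$ has codimension at most $d$ in $\bP^N$. A subvariety of degree at most $d$ is cut out set-theoretically by forms of degree $d$. If its codimension is $c$, it is therefore an irreducible component of the zero set of $c$ such forms. Doing this for $X$ and for each $D_i$, we obtain at most $d(d+1)$ forms of degree $d$.

Let $n_0=r_0(d(d+1),d)$. By Proposition \ref{p_small}, if $p$ is large in terms of $d$, then these forms are polynomials of degree at most $d$ in an admissible sequence $g\colon\bA^{N+1}\to\bA^r$, with $r\le n_0$. Let $C\subseteq\bA^{N+1}$ be the affine cone over $X$, and let $B_C$ be the cone over $B$. By Lemma \ref{l_descent}, the irreducible components of the preimage of a closed subset of $\bA^r$ are the preimages of its irreducible components, and these preimages are reduced. Hence $C=g^{-1}(C_0)$ for a subvariety $C_0\subseteq\bA^r$, and $B_C$ is the pull-back of a divisor $B_0=\sum b_iD_{0,i}$ on $C_0$. By B\'ezout's theorem, $C_0$ and the $D_{0,i}$ have degree at most $d^d$.

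Suppose that $(X,B)$ is klt at $x$, and let $\tilde x\in C\setminus\{0\}$ be a closed point over $x$. Near $\tilde x$, the cone is isomorphic to $X\times\bG_m$. We claim that $(C,B_C)$ is klt at $\tilde x$. Let $v$ be a divisorial valuation whose centre contains $\tilde x$. If $v$ is trivial on $k(X)$, then its centre meets the smooth locus outside $B_C$, and its log discrepancy is positive. Otherwise, by Abhyankar's inequality and \cite[Lemma 2.45]{KM}, its restriction to $k(X)$ is a multiple of $\ord_E$, for a prime divisor $E$ on a normal model $Y$ of $X$. The centre of $E$ contains $x$. The centre of $v$ on $Y\times\bG_m$ dominates $E$. Over the generic point of $E$, the crepant boundary on $Y\times\bG_m$ is the smooth divisor $E\times\bG_m$ with coefficient less than one. This proves the claim.

By Lemma \ref{l_descent}(2), $C_0$ is normal and $(C_0,B_0)$ is klt at $g(\tilde x)$. By Proposition \ref{p_fixedpair}(1), if $p$ is large in terms of $d$ and $I$, then $(C_0,B_0)$ is strongly $F$-regular at $g(\tilde x)$. Proposition \ref{p_ascent}(2) implies that $C$ is normal and $(C,B_C)$ is strongly $F$-regular at every point of the fibre of $g$ through $\tilde x$. The strongly $F$-regular locus is open and $\bG_m$-invariant, and $\cO_X$ is a direct summand of the push-forward of $\cO_{C\setminus\{0\}}$. Hence $(X,B)$ is strongly $F$-regular at $x$, and (1) follows.

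Assume now that $(X,B)$ is klt and that $\dim X\ge n_0$. Then $N+1>r$, and so the fibre $g^{-1}(0)\subseteq C$ contains a point $\tilde x\ne0$. It also contains the vertex of $C$. By the previous paragraph, $C$ is normal and $(C,B_C)$ is strongly $F$-regular at the vertex, and hence everywhere. In particular, the homogeneous coordinate ring of $X$ is strongly $F$-regular, and it coincides with the section ring of $\cO_X(1)$. By Theorem \ref{t_facts}(2), $(X,B)$ is globally $F$-regular and $-(K_X+B)$ is big. Since $K_{C_0}+B_0$ is $\bQ$-Cartier at $0$, the divisor $K_C+B_C$ is $\bQ$-Cartier at the vertex. Thus $K_X+B$ is $\bQ$-linearly equivalent to a multiple of the hyperplane class, and this multiple is negative. This proves (2), and also (3) when $\dim X\ge n_0$.

Finally, if $\dim X<n_0$, then $N<n_0+d$, and (3) follows from Proposition \ref{p_fixedpair}(2).
\end{proof}

\begin{thebibliography}{BdFFU15}

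\bibitem[Abe01]{Aberbach} I.~M. Aberbach, \emph{Extension of weakly and strongly $F$-regular rings by flat maps}, J. Algebra \textbf{241} (2001).

\bibitem[AH20]{AH} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020); arXiv:1610.09268.

\bibitem[BHMM12]{BHMM} B.~Bhatt, D.~J. Hern\'andez, L.~E. Miller and M.~Musta\c{t}\u{a}, \emph{Log canonical thresholds, $F$-pure thresholds, and nonstandard extensions}, Algebra Number Theory \textbf{6} (2012).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BMS08]{BMS} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008).

\bibitem[BdFFU15]{BdFFU} S.~Boucksom, T.~de Fernex, C.~Favre and S.~Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, in Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

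\bibitem[CTW18]{CTW} P.~Cascini, H.~Tanaka and J.~Witaszek, \emph{Klt del Pezzo surfaces which are not globally $F$-split}, Int. Math. Res. Not. (2018).

\bibitem[ELM04]{ELM} L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004).

\bibitem[ESS19]{ESS} D.~Erman, S.~V Sam and A.~Snowden, \emph{Cubics in 10 variables vs.\ cubics in 1000 variables: uniformity phenomena for bounded degree polynomials}, Bull. Amer. Math. Soc. \textbf{56} (2019); arXiv:1809.09402.

\bibitem[Fed83]{Fedder} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[Gla96]{Glassbrenner} D.~Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem[Har98]{Hara} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998).

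\bibitem[HY03]{HY} N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[HH94]{HH} M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994).

\bibitem[JM12]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem[KZ21]{KZ} D.~Kazhdan and T.~Ziegler, \emph{Applications of algebraic combinatorics to algebraic geometry}, Indag. Math. \textbf{32} (2021).

\bibitem[Kle71]{Kleiman} S.~Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA 6, Expos\'e XIII, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

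\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[MS97]{MS} V.~B. Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. \textbf{1} (1997).

\bibitem[MZ13]{MZ} M.~Musta\c{t}\u{a} and W.~Zhang, \emph{Estimates for $F$-jumping numbers and bounds for Hartshorne--Speiser--Lyubeznik numbers}, Nagoya Math. J. \textbf{210} (2013).

\bibitem[PSZ18]{PSZ} Zs.~Patakfalvi, K.~Schwede and W.~Zhang, \emph{$F$-singularities in families}, Algebr. Geom. \textbf{5} (2018).

\bibitem[SS10]{SS} K.~Schwede and K.~E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Tak04]{Takagi} S.~Takagi, \emph{An interpretation of multiplier ideals via tight closure}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[Zhu17]{Zhu} Z.~Zhu, \emph{Log canonical thresholds in positive characteristic}, Math. Z. \textbf{287} (2017).

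\end{thebibliography}

\end{document}
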